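\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the sharp bounds for the chromatic number of random Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it random Kneser graph} $KG_{n,k}(p)$ has the $k$-subsets of an $n$-set as vertices, and any two disjoint sets are joined with probability $p$, independently of other pairs. Kiselev and Kupavskii proved that, with probability tending to $1$, the difference $n-\chi(KG_{n,k}(1/2))$ has order $(\log n)^{1/(2k-2)}$ for fixed $k\ge 3$ and order $\sqrt{\log n\cdot\log\log n}$ for $k=2$.

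We give a short self-contained proof of this theorem. The lower bound on $\chi$ follows from one lemma, proved by one union bound, and the upper bound from a greedy coloring. Both arguments treat all $k\ge 2$ together and lead to the same sum, which is harmonic when $k=2$.
\end{abstract}

\section{Introduction}

Let $n\ge 2k$ and $[n]:=\{1,\ldots,n\}$. In the {\it Kneser graph} $KG_{n,k}$, the vertices are the members of $\binom{[n]}{k}$, and two of them are adjacent when they are disjoint. Confirming a conjecture of Kneser \cite{Knes}, Lov\'asz \cite{Lova} showed that $\chi(KG_{n,k})=n-2k+2$.

Keeping each edge of $KG_{n,k}$ with probability $p$, independently, gives the {\it random Kneser graph} $KG_{n,k}(p)$; see \cite{BGPR}, and \cite{BNR,BBN} for its independence number. Its chromatic number was investigated by Kupavskii \cite{Kup}, who showed that, for fixed $k$ and $p$, it is a.a.s.\footnote{Asymptotically almost surely, that is, with probability $1-o(1)$ as $n\to\infty$.} at least $n-O(n^{3/(2k)})$. The error term was reduced by Alishahi and Hajiabolhassan \cite{AH} and then by Kupavskii \cite{Kup2}, whose bound reads
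$$
\chi(KG_{n,k}(p))\ge n-O\big((n\log n)^{1/k}\big).
$$
The true error term is much smaller. Its order was found by Kiselev and Kupavskii, and the purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1]{KK}}]\label{thm1}
Fix $k\ge 2$ and let $n\to\infty$. Then a.a.s.
$$
n-\chi(KG_{n,k}(1/2))=
\begin{cases}
\Theta\big((\log_2 n)^{1/(2k-2)}\big)&\text{if } k\ge 3,\\[2pt]
\Theta\big(\sqrt{\log_2 n\cdot\log_2\log_2 n}\big)&\text{if } k=2.
\end{cases}
$$
\end{thm}

The lower bound on $\chi$ is the hard part, and the only earlier proof that we know is the one in \cite{KK}. It has two stages. First, colors whose sets all share an element are removed one at a time, until about $(\log n)^{1/(k-1)}$ elements are left. The existence of such colors is derived from a supersaturation lemma \cite{BBN}, a theorem on the diversity of intersecting families \cite{Kup3}, a structural description of colorings, and a count of so-called imprints. Second, the remaining elements are handled by a count of monochromatic edges, which uses a case analysis and a dyadic decomposition.

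We replace both stages by a single statement, Lemma~\ref{lemkey}. Roughly, it says that if almost all $k$-subsets of an $m$-set are properly colored in at most $m$ colors, then in some color all but $O(\log n/m^{k-1})$ sets share an element. We remove this color and this element, leave the exceptional sets uncolored, and repeat until no colors are left. Adding up the losses gives the bound. The proof of the lemma needs no structural description of the coloring, no count of monochromatic edges, and no results from extremal set theory.

Several ingredients come from earlier work. From \cite{KK} we take the removal of colors together with their centers (a version with losses occurs there as an auxiliary step), the sets of high-degree elements, and the idea of testing all other sets against a member of each color that avoids its center. The removal argument for $KG_{n,k}$ itself appears in the paper of Aisenberg, Bonet, Buss, Cr\u{a}ciun and Istrate \cite{ABBCI}, and Proposition~\ref{prop1} is a robust form of their Lemma~7. Representing an independent set by a small subset is the basic idea of the container method, which goes back to Kleitman and Winston \cite{KW}. Markov's inequality is used, as below, to limit the number of colors available to a typical set in the work of Inozemtsev and Kupavskii \cite{IK} on the choice number of $KG_{n,k}$. Finally, our upper bound is the construction given in \cite{KK} for $k=2$. We observe that it works for every $k$, so the second moment calculation used there for $k\ge3$ is not needed.

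Section~\ref{sec2} contains the one deterministic fact that we use. The lower bound is proved in Section~\ref{sec3} and the upper bound in Section~\ref{sec4}. Section~\ref{sec5} collects some final remarks.

\section{Stars in Kneser colorings}\label{sec2}

From now on $k\ge2$ is fixed and $n$ is sufficiently large. We put $G:=KG_{n,k}(1/2)$ and $L:=\log_2 n$, and call a family of $k$-sets {\it independent} if it spans no edge of $G$. A {\it star} is a family whose members all share an element. The {\it diversity} of a family $\A$ measures how far it is from being a star:
$$
\gamma(\A):=\min_x\big|\{A\in\A: x\notin A\}\big|.
$$
If $\A\subset\binom Xk$, then the minimum is attained at some $x\in X$. We write $d(F,\W)$ for the number of members of a family $\W$ that are disjoint from $F$.

A color class of $KG_{m,k}$ that is not a star has only $O(m^{k-2})$ members. Indeed, fix one member $A$, and for each $x\in A$ fix a member $A_x$ that avoids $x$. Then every set of this color contains some $x\in A$ and some $y\in A_x$. In $G$, a single disjoint pair excludes a color only with probability $1/2$, so we need many disjoint pairs. We obtain them by replacing $A$ and $A_x$ with families.

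\begin{prop}\label{prop1}
Let $|X|=m$, and let $w\ge t\ge1$ be integers. If $\A\subset\binom Xk$ satisfies $|\A|\ge w$ and $\gamma(\A)\ge t$, then there is $\W\subset\A$ with $|\W|\le w+2k^2t$ such that, for a uniformly random $F\in\binom Xk$,
\begin{equation}\label{eqW}
\Pr\big[d(F,\W)<w/2\big]\le\frac{2k^3}{m}
\quad\text{and}\quad
\Pr\big[d(F,\W)<t/2\big]\le\frac{4k^6}{m^2}.
\end{equation}
\end{prop}

\begin{proof}
For a nonempty $\B\subset\binom Xk$, let $D(\B)$ be the set of elements that lie in more than $|\B|/(2k)$ members of $\B$. The degrees sum to $k|\B|$, so $|D(\B)|\le 2k^2$. A $k$-set that avoids $D(\B)$ meets at most half of the members of $\B$.

Let $\B$ consist of any $w$ members of $\A$. For each $x\in D(\B)$, let $\B_x$ consist of any $t$ members of $\A$ that avoid $x$. Put $\W:=\B\cup\bigcup_{x\in D(\B)}\B_x$.

If $d(F,\W)<w/2$, then $F$ contains one of the at most $2k^2$ elements $x\in D(\B)$. If even $d(F,\W)<t/2$, then $F$ also contains some $y\in D(\B_x)$. Here $y\ne x$, and there are at most $4k^4$ such pairs $(x,y)$. To get \eqref{eqW}, note that $F$ contains a given element with probability $k/m$, and a given pair with probability at most $k^2/m^2$.
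\end{proof}

\section{Proof of the lower bound from Theorem~\ref{thm1}}\label{sec3}

We first deduce the bound from the following lemma, which is proved in Section~\ref{sec31}.

\begin{lemma}\label{lemkey}
There is $\eps=\eps(k)\in(0,1)$ such that, for every sufficiently large constant $C$, a.a.s. the following holds for all $X\subset[n]$ with $m:=|X|\ge CL^{1/(2k-2)}$.

If at most $m$ pairwise disjoint independent subfamilies of $\binom Xk$ cover all but at most $\eps\binom mk$ members of $\binom Xk$, then one of them has diversity at most $CL/m^{k-1}$.
\end{lemma}

Fix $\eps$ and $C\ge 2k^k/\eps$ as in the lemma, and assume that $G$ satisfies its conclusion. Put
$$
h:=\begin{cases}
\big\lceil CL^{1/(2k-2)}\big\rceil&\text{if }k\ge3,\\[2pt]
\big\lceil C\sqrt{L\ln L}\,\big\rceil&\text{if }k=2,
\end{cases}
\qquad\qquad
u_m:=\sum_{j=m+1}^{n}\Big\lfloor\frac{CL}{j^{k-1}}\Big\rfloor.
$$
For $k\ge3$, comparison with an integral gives $u_h\le CLh^{2-k}\le h^k/C$. For $k=2$, the terms with $j>CL$ vanish, and so $u_h\le CL\ln(CL)\le 2h^2/C$. As $\binom hk\ge(h/k)^k$, in both cases
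\begin{equation}\label{equ}
u_m\le u_h\le\eps\binom hk\le\eps\binom mk\qquad\text{for }h\le m\le n.
\end{equation}

Suppose that $\chi(G)\le n-h$. We claim that for each $m=n,n-1,\ldots,h$ there are an $m$-set $X$ and $m-h$ pairwise disjoint, possibly empty, independent subfamilies of $\binom Xk$ that leave at most $u_m$ members of $\binom Xk$ uncovered.

For $m=n$, take the color classes. If the claim holds for some $m>h$, then by \eqref{equ} the lemma applies. It gives one of the families, say $\A$, and an element $x\in X$ that lies in all but at most $\lfloor CL/m^{k-1}\rfloor$ members of $\A$. Discard $\A$, and restrict the other families to $X\setminus\{x\}$. The only newly uncovered sets are the members of $\A$ that avoid $x$. Hence at most $u_m+\lfloor CL/m^{k-1}\rfloor=u_{m-1}$ sets are uncovered, which is the claim for $m-1$.

For $m=h$ there are no families, so the claim says that $\binom hk\le u_h$. This contradicts \eqref{equ}. Thus $\chi(G)>n-h$, as required.

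\subsection{Proof of Lemma~\ref{lemkey}}\label{sec31}

The plan is to replace each family by the small subfamily given by Proposition~\ref{prop1}. A set that has a neighbor in each of these subfamilies cannot be covered. We show that there are many such sets, with probability so close to $1$ that we can afford a union bound over all choices of $X$ and of the subfamilies.

\medskip

\textbf{Parameters.} Put $K:=8k^3+1$. The quantity $1-(1-2^{-t/2})^K$ is less than $1$ and is at most $K2^{-t/2}$. Hence there is $\delta=\delta(k)>0$ such that
\begin{equation}\label{eqdelta}
1-(1-2^{-t/2})^K\le2^{-\delta t}\qquad\text{for all integers }t\ge1.
\end{equation}
Choose $\eps\in(0,1/8]$ so small that $(e/(2\eps))^{2\eps}\le2^{\delta/8}$. By the standard bound $\sum_{j\le\alpha N}\binom Nj\le(e/\alpha)^{\alpha N}$, an $N$-set has at most $2^{\delta N/8}$ subsets of size at most $2\eps N$.

For $CL^{1/(2k-2)}\le m\le n$, put
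$$
N:=\binom mk,\qquad t:=\Big\lfloor\frac{CL}{m^{k-1}}\Big\rfloor+1,\qquad w:=t+\lceil2\log_2m\rceil,\qquad s:=w+2k^2t.
$$
Note that $m\to\infty$ with $n$, that $N\ge(m/k)^k$, and that $CL/m^{k-1}<t\le m^{k-1}/C+1$. Therefore, if $C$ is large enough in terms of $k$, $\delta$ and $\eps$, then
\begin{equation}\label{eqpar}
mL\le\frac{tm^k}{C}\le\frac{\delta tN}{32}
\qquad\text{and}\qquad
ms\le\frac{3k^2m^k}{C}+O(m\log m)\le\eps N.
\end{equation}

\textbf{Samples.} A {\it sample} on an $m$-set $X$ is a sequence $\W_1,\ldots,\W_r$, where $0\le r\le m$, of pairwise disjoint subfamilies of $\binom Xk$, each of which has size at most $s$ and satisfies \eqref{eqW}. This notion does not depend on $G$. Given a sample, call $F\in\binom Xk$ {\it blocked} if, in $G$, it has a neighbor in every $\W_i$. Call the sample {\it bad} if at most $2\eps N$ sets are blocked.

Suppose that some families in $\binom Xk$ violate the conclusion of the lemma, so that each has diversity at least $t$. Discard those that have fewer than $w$ members. By \eqref{eqpar}, the remaining families $\A_1,\ldots,\A_r$ leave at most $\eps N+mw\le2\eps N$ sets uncovered. Proposition~\ref{prop1} gives a sample with $\W_i\subset\A_i$ for all $i$. Since the $\A_i$ are independent, a blocked set lies in none of them, and so this sample is bad. It is thus enough to show that a.a.s. there are no bad samples.

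\medskip

\textbf{One sample.} Fix $X$ and a sample on it. Call $F\in\binom Xk$ {\it typical} if
\begin{itemize}
\item[(a)] $F\notin\W_1\cup\ldots\cup\W_r$;
\item[(b)] $d(F,\W_i)\ge t/2$ for all $i$;
\item[(c)] $d(F,\W_i)\ge w/2$ for all but at most $8k^3$ indices $i$.
\end{itemize}
A uniformly random $F$ violates (a) with probability at most $ms/N\le1/8$, and (b) with probability at most $4k^6/m\le1/8$. The expected number of exceptional indices in (c) is at most $2k^3$, so by Markov's inequality (c) fails with probability at most $1/4$. Hence at least $N/2$ sets are typical.

Now expose $G$. The families $\W_i$ are pairwise disjoint, so a typical set $F$ is blocked with probability
$$
\prod_{i=1}^r\big(1-2^{-d(F,\W_i)}\big)\ge\big(1-2^{-t/2}\big)^{8k^3}\big(1-2^{-w/2}\big)^m\ge\big(1-2^{-t/2}\big)^K,
$$
where the last step uses $m2^{-w/2}\le2^{-t/2}$. By \eqref{eqdelta}, $F$ is not blocked with probability at most $2^{-\delta t}$. This event is determined by the edges between $F$ and $\bigcup_i\W_i$. By (a), these edge sets are disjoint for different typical $F$, and so the events are mutually independent.

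If the sample is bad, then there is a family of at most $2\eps N\le N/4$ sets outside which no set is blocked. There are at most $2^{\delta N/8}$ choices for this family, and each leaves out at least $N/4$ typical sets. Therefore
\begin{equation}\label{eqbad}
\Pr[\text{the sample is bad}]\le2^{\delta N/8}\cdot2^{-\delta tN/4}\le2^{-\delta tN/8}.
\end{equation}

\textbf{All samples.} For a given $m$, the number of ways to choose $X$ and a sample on it is at most
$$
n^m(m+1)(N+1)^{ms}=2^{mL+O(tm\log^2m)}\le2^{\delta tN/16}.
$$
Here we used $s=O(t\log m)$, the first part of \eqref{eqpar}, and the fact that $m\log^2m=o(N)$ for $k\ge2$. By \eqref{eqbad} and \eqref{eqpar}, a bad sample on some $m$-set exists with probability at most $2^{-\delta tN/16}\le n^{-2m}$. The sum of these bounds over all $m$ tends to $0$, and the lemma follows.\qed

\section{Proof of the upper bound from Theorem~\ref{thm1}}\label{sec4}

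We run the process of Section~\ref{sec3} backwards. We start with $h$ elements and no colors, and add one element and one color at a time. Each new color consists of a star and a few subsets of the initial $h$ elements.

Put $a_m:=\lfloor L/(2m^{k-1})\rfloor$. For $x\notin X$, let $\mathcal S(x,X)$ be the star formed by all $k$-subsets of $X\cup\{x\}$ that contain $x$.

\begin{lemma}\label{lemup}
A.a.s., for every $X\subset[n]$ with $k\le m:=|X|<n$ and every $\R\subset\binom Xk$ with $|\R|\le a_m$, there is $x\in[n]\setminus X$ such that $G$ has no edges between $\R$ and $\mathcal S(x,X)$.
\end{lemma}

\begin{proof}
If $m>L$, then $\R$ is empty and any $x$ works. Fix $X$ and $\R$ with $m\le L$. For each $x$, at most $a_mm^{k-1}\le L/2$ edges have to be absent, so $x$ works with probability at least $n^{-1/2}$. These events are independent for different $x$. Hence no $x$ works with probability at most $(1-n^{-1/2})^{n-L}\le e^{-\sqrt n/2}$. The number of pairs $(X,\R)$ with $m\le L$ is at most $(n+1)^L2^{L^k}=e^{o(\sqrt n)}$, and a union bound finishes the proof.
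\end{proof}

Put $h:=\lfloor\frac13L^{1/(2k-2)}\rfloor$ if $k\ge3$, and $h:=\lfloor\frac12\sqrt{L\ln L}\rfloor$ if $k=2$. Then
\begin{equation}\label{eqa}
\sum_{m=2h}^{n-1}a_m\ge\binom hk.
\end{equation}
Indeed, for $k\ge3$, each of the $h$ terms with $2h\le m<3h$ is at least $\lfloor(3h)^{k-1}/2\rfloor\ge h^{k-1}$. For $k=2$, the terms with $m\le L$ sum to at least $\frac L2\ln\frac L{2h}-L=(\frac14-o(1))L\ln L$, while $\binom h2\le\frac18L\ln L$.

Assume that $G$ satisfies the conclusion of Lemma~\ref{lemup}. Start with $X:=[h]$ and with all sets uncolored. For $m=h,\ldots,n-1$, we have $|X|=m$ and do the following. Pick an element $i$ of an uncolored member of $\binom{[h]}k$. Let $\R$ consist of $a_m$ uncolored members of $\binom{[h]}k$ that contain $i$, or of all such members if there are fewer than $a_m$. (If $\binom{[h]}k$ is already colored, put $\R:=\emptyset$.) Take $x$ as in the lemma, give a new color to $\R\cup\mathcal S(x,X)$, and add $x$ to $X$.

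This uses $n-h$ colors. Each color is independent, being a union of two stars with no edges between them. A $k$-set not contained in $[h]$ is colored when its last element is added to $X$. Suppose that some member of $\binom{[h]}k$ is never colored. After a step with $|\R|<a_m$, the element $i$ lies in no uncolored member of $\binom{[h]}k$, so there are at most $h$ such steps. As $a_m$ is non-increasing, the other steps color at least $\sum_{m=2h}^{n-1}a_m$ members of $\binom{[h]}k$. By \eqref{eqa}, they color all of them, a contradiction.

Thus $\chi(G)\le n-h$, and the proof of Theorem~\ref{thm1} is complete.

\section{Conclusion}\label{sec5}

The two halves of the proof rest on the same balance. On a ground set of size $m$, one more element and one more color account for about $\log n/m^{k-1}$ sets outside the new star. The difference $h=n-\chi(G)$ is the point at which these contributions, summed over $m>h$, are comparable to $\binom hk$. For $k\ge3$ the sum is dominated by the terms with $m=O(h)$, which gives $h^{2k-2}=\Theta(\log n)$. For $k=2$, all scales between $h$ and $\log n$ contribute equally, and this is the source of the factor $\log\log n$.

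The argument applies to any constant $p\in(0,1)$, with logarithms and exponentials taken to base $1/(1-p)$ in place of $2$. We have not considered the other two theorems of \cite{KK}, which concern growing $k$ and Kneser hypergraphs. It would be interesting to know whether an analogue of Lemma~\ref{lemkey} can close the gap left there in the hypergraph case.

\end{document}
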